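# A one-homotopy proof that the wheeled operad of unimodular Lie algebras is Koszul

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granåker proved that the wheeled operad of unimodular Lie algebras is Koszul by reducing the statement to two earlier theorems: the Koszulness and the stable Koszulness of the Lie operad. We give a direct proof that uses neither. It rests on one homotopy, which inserts a single edge into a graph. The same homotopy proves both earlier theorems, and it is defined over the integers.

## 1. The theorem and earlier proofs

We work over a field of any characteristic, with wheeled operads as in [MMS, Gr]. The component $P(m,n)$ has $m\in\{0,1\}$ outputs and $n$ inputs. We ignore the components $(1,1)$ and $(0,0)$, which are spanned by the identity and its trace.

The wheeled operad $\mathcal{UL}ie$ is generated by a skew-symmetric bracket, subject to the Jacobi identity and to $\operatorname{tr}(\operatorname{ad}x)=0$. As in [Gr, §4], we apply the parity change $\Pi$, which shifts the underlying space of an algebra by one. Then $U=\Pi\,\mathcal{UL}ie$ is generated by a symmetric binary operation $\ell_2$ of degree $1$, with relations

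$$
\ell_2(1,\ell_2(2,3))+\ell_2(2,\ell_2(1,3))+\ell_2(3,\ell_2(1,2))=0,
\qquad \operatorname{tr}\ell_2(1,-)=0 .
$$

Let $M$ be the free wheeled operad on symmetric generators $\ell_n\in M(1,n)$ of degree $1$ for $n\ge2$, and $q_n\in M(0,n)$ of degree $0$ for $n\ge1$. Let $\partial$ be the derivation given by

$$
\partial\ell_n=-\sum_{\substack{I\sqcup J=[n]\\ |I|\ge1,\ |J|\ge2}}\ell_{|I|+1}\big(I,\ell_{|J|}(J)\big), \tag{1}
$$

$$
\partial q_n=\sum_{\substack{I\sqcup J=[n]\\ |J|\ge2}}q_{|I|+1}\big(I,\ell_{|J|}(J)\big)+\operatorname{tr}\ell_{n+1}(1,\dots,n,-). \tag{2}
$$

These are the equations of a unimodular $L_\infty$-algebra [Gr, §4]. Let $\pi\colon M\to U$ fix $\ell_2$ and kill the other generators.

**Theorem.**

**(a)** We have $\partial^2=0$, and $\pi\colon (M,\partial)\to (U,0)$ is a quasi-isomorphism.

**(b)** $\mathcal{UL}ie$ is wheeled Koszul: the cohomology of its wheeled bar construction is concentrated in degree $0$. Up to parity change, $M$ is the cobar construction on its Koszul dual cooperad, and so is its minimal resolution.

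The substance is (a). The passage to (b) is general bar–cobar formalism, which [Gr] quotes and which we prove in §4 for completeness.

### Earlier proofs

In characteristic zero the theorem is Theorem 1 and Corollary 1 of Granåker [Gr]. His proof is the shortest I know of. He checks $\partial^2=0$ by a sign computation, and then uses two long exact sequences to deduce (a) from two results:

- The operad $\mathcal Lie$ is Koszul (Ginzburg–Kapranov [GK]).
- It is *stably* Koszul, meaning that $\mathcal Lie_\infty\to\mathcal Lie$ remains a quasi-isomorphism after traces are freely adjoined (Merkulov [Me, §4.1]). The proof of this uses a spectral sequence, the theorems of Maschke and Künneth, and the first result.

By Koszul duality, (b) is equivalent to the Koszulness of the wheeled commutative operad. Markl, Merkulov and Shadrin proved that earlier, by a longer computation [MMS, Theorem B and §7].

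More recently, Dotsenko [D] gave a general approach to computations of this kind. For an operad whose derivative is free as a right module, he expresses wheeled bar homology in terms of ordinary bar homology and cyclic homology. Ordinary Koszulness is again an input when one applies this formula.

### What is new

The contribution is the proof. A single identity, (4) below, treats rooted trees, trees without an output, and wheels at once. The proof of (a) uses no earlier Koszulness theorem, no spectral sequence, no averaging over a group, and no facts about free Lie algebras. Both of Granåker's inputs come out as corollaries.

The ingredients have precedents. Using the length of the cycle is Merkulov's idea. Inserting an edge at the root of a tree is the connecting map in Granåker's second exact sequence. Separating edges are a standard tool in graph homology [CV]. For undirected graphs, Chan, Galatius and Payne [CGP, Theorems 1.1 and 1.2] use a theory of collapses to reduce the genus one tropical moduli space to cycles with one leg at each vertex. Our Lemma 2 has a parallel conclusion.

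## 2. The complex of graphs

A *graph* is a finite connected directed graph with input legs labelled $1,\dots,n$, in which each vertex is either

- *ordinary*, with one output and at least two inputs, or
- a *sink*, with no output and at least one input.

Ordinary vertices stand for the $\ell$'s and sinks for the $q$'s. *Edge* always means internal edge, and loops are allowed.

Following the arrows from any vertex, we reach an output leg, a sink, or a directed cycle. Adjacent vertices lead to the same one. So a graph has exactly one of these three things, and the rest of it consists of trees flowing into it. Every vertex lies downstream of a labelled leg, so graphs have no nontrivial automorphisms.

The generators are symmetric and only the $\ell$'s are odd. A monomial of $M$ is therefore a graph with an ordering of its ordinary vertices, taken up to the sign of the permutation. Name each ordinary vertex by its output, which is an edge or the output leg. A monomial is then a pair

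$$(G,\omega),\qquad \omega=e_1\wedge\dots\wedge e_p,$$

where $e_1,\dots,e_p$ are these outputs. Its degree is $p$. Choosing one $\omega$ for each $G$ gives a basis of $M$.

For an edge $e$, let $G/e$ be the graph obtained by contracting $e$. Contracting a loop deletes it and turns its vertex into a sink. Put

$$
d(G,\omega)=\sum_{e\text{ an edge}}(G/e,\ \iota_e\omega),\qquad\text{where }\ \iota_e(e\wedge\omega')=\omega' .
$$

Contractions commute and the $\iota_e$ anticommute, so $d^2=0$.

**Lemma 1.** *The map $\partial$ is the transpose of $d$, so $\partial^2=0$. The complex $M(m,n)$ is finite-dimensional with top degree $n-m$, and $\pi$ identifies its top cohomology with $U(m,n)$.*

*Proof.* The terms of (1) and (2) list, once each, all ways to replace a vertex by a graph with one edge $e$.

At the $i$-th ordinary vertex, the Leibniz rule contributes $(-1)^{i-1}$, and (1) replaces $e_i$ by $-e_i\wedge e=e\wedge e_i$. The result is $e\wedge\omega$. A sink is even and may be written first, so (2) also gives $e\wedge\omega$. Thus

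$$\partial(G,\omega)=\sum_{(G',e):\ G'/e=G}(G',\,e\wedge\omega),$$

with no multiplicities because there are no automorphisms. This is the transpose of $d$.

A graph of degree $p$ in $M(m,n)$ has $p-m$ edges, so its vertices have $n+p-m$ inputs in total. Hence

$$
n-m-p=\sum_{v\text{ ordinary}}(\operatorname{in}(v)-2)+\sum_{v\text{ a sink}}\operatorname{in}(v). \tag{3}
$$

So $p\le n-m$, and there are finitely many graphs. The graphs of degree $n-m$ are those built from $\ell_2$ alone. Those of degree $n-m-1$ have exactly one other vertex, which is $\ell_3$ or $q_1$.

Now $\partial\ell_2=0$, while $-\partial\ell_3$ and $\partial q_1$ are the two relations of $U$. The top-degree coboundaries are therefore exactly the ideal generated by these relations. ∎

## 3. The homotopy

Fix $m$ and $n\ge2$. The *spine* of a graph is

- its cycle, if it has a cycle;
- its sink, if it has a sink;
- the path from leg $1$ to the output, including both legs, if it has an output.

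The *length* of the spine is its number of edges.

The inputs of a spine vertex that do not belong to the spine are its *side inputs*. There is always at least one, and each is a leg or the output of a tree. The legs that reach a spine vertex through its side inputs form its *block*. The blocks are nonempty and disjoint.

Call a graph a *comb* if all its blocks are singletons. A comb has no sink, since the block of a sink has $n\ge2$ elements. It has no vertex off the spine, since at least two legs would flow into such a vertex. So a comb is built from $\ell_2$ alone and lies in top degree. As $d$ lowers degree, the graphs that are not combs span a subcomplex $K$ of $(M(m,n),d)$.

**Lemma 2.** *The complex $K$ is acyclic.*

*Proof.* Let $G$ be a graph that is not a comb. Among its blocks with at least two elements, take the one with the least minimum, and let $v$ be its spine vertex.

If $v$ has only one side input, that input is an edge, which we call the *stem* of $G$. Otherwise, move all side inputs of $v$ to a new vertex, and join the new vertex to $v$ by a new edge $s$. The resulting graph $G^+$ has the same spine and blocks as $G$, and has stem $s$. Define $h\colon K\to K$ by

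$$
h(G,\omega)=\begin{cases}(G^+,\ s\wedge\omega)&\text{if $G$ has no stem,}\\ 0&\text{if $G$ has a stem.}\end{cases}
$$

Write $d=d_0+d_1$, where $d_0$ contracts the edges off the spine and $d_1$ contracts those on it. Contracting an edge off the spine changes neither the spine nor the blocks, so it does not change $v$. We claim that $d_0h+hd_0=1$.

*Suppose that $G$ has no stem.* Contracting an edge $e$ off the spine cannot lower the number of side inputs of $v$. So $G/e$ has no stem, and $(G/e)^+=G^+/e$. Summing over these $e$ gives

$$
d_0h(G,\omega)=(G,\omega)-\sum_e\big(G^+/e,\ s\wedge\iota_e\omega\big)=(G,\omega)-hd_0(G,\omega).
$$

*Suppose that $G$ has a stem $s$.* Then $h(G,\omega)=0$. For every other edge $e$ off the spine, $G/e$ still has a stem and is killed by $h$. Since $(G/s)^+=G$, we get

$$hd_0(G,\omega)=h(G/s,\ \iota_s\omega)=(G,\omega).$$

This proves the claim. Hence

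$$
dh+hd=1+N,\qquad\text{where } N=d_1h+hd_1. \tag{4}
$$

The map $h$ preserves the length of the spine. The map $d_1$ lowers it by one, including when it turns a loop into a sink. So $N$ is nilpotent. By (4), the chain map $1+N$ is both invertible and null-homotopic, and therefore $H(K)=0$. ∎

**Proof of (a).** Let $n\ge2$. The combs lie in top degree, so they span a subcomplex of $(M(m,n),\partial)$. The quotient is the dual of $K$, which is acyclic. Thus the cohomology of $M(m,n)$ lies in top degree and has the combs as a basis. By Lemma 1, $\pi$ identifies it with $U(m,n)$.

The only remaining component is $M(0,1)$. By (3) it has basis $q_1$ and $\partial q_1=\operatorname{tr}\ell_2(1,-)$. So it is acyclic, and $U(0,1)=0$. ∎

**Example.** There are five graphs in $M(0,2)$. Up to sign, $h$ pairs four of them:

$$
q_2(1,2)\mapsto q_1(\ell_2(1,2)),\qquad
\operatorname{tr}\ell_3(1,2,-)\mapsto\operatorname{tr}\ell_2(\ell_2(1,2),-).
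$$

The fifth is the comb $\operatorname{tr}\ell_2(1,\ell_2(2,-))$, which is the Killing form.

## 4. The formal step from (a) to (b)

This is the standard bar–cobar argument; compare [MMS, §§4–5].

For $P=M$ or $P=U$, the wheeled bar construction is

$$BP=\bigoplus_G\ \bigotimes_{v\in G}P(v).$$

Here $P(v)$ is the component of $P$ with the inputs and output of $v$, with degrees lowered by one if $v$ is ordinary. The differential is $\partial_P+\delta$, where $\delta$ is the signed sum of all ways to contract an edge and compose or trace the decorations along it.

The wheeled suspension of [Gr, §2.2] is $\Pi$ followed by this shift, so $BU$ is the bar construction of $\mathcal{UL}ie$ defined there. It lies in degrees $\ge0$, and the Koszul dual cooperad is by definition $H^0(BU)$.

**Proof of (b).** Both filtrations below are finite in each component.

Filter $B\pi\colon BM\to BU$ by the number of edges of $G$. On the graded pieces it is a sum of tensor products of components of $\pi$. By (a), $B\pi$ is a quasi-isomorphism.

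A basis element of $BM$ is a graph with a graph inserted at each vertex. Equivalently, it is one graph $\Gamma$ together with an arbitrary subset $S$ of its edges, namely the edges of the inserted graphs. Its degree is $|S|$. The map $\delta$ adds an existing edge to $S$, while $\partial_M$ adds a new edge to $\Gamma$.

The pairs in which $\Gamma$ has at least one edge span a subcomplex. Filtering it by the number of edges of $\Gamma$ leaves only $\delta$, which does not change $\Gamma$. Fix $\Gamma$ and one of its edges $e$. The bijection $S\mapsto S\cup\{e\}$, from subsets omitting $e$ to subsets containing it, exhibits the summand of $\Gamma$ as the cone of an isomorphism. So the subcomplex is acyclic.

The quotient is spanned by the graphs without edges, which have degree $0$. Hence $H(BU)\cong H(BM)$ is concentrated in degree $0$.

Finally, every term of (1) and (2) has exactly one edge. So $M$ is the cobar construction on the wheeled cooperad $C$ spanned by its shifted generators. The canonical morphism of cooperads $C\to BM$ sends each generator to its graph without edges, plus terms with edges. By the computation just made, it is a quasi-isomorphism. Thus $C\cong H^0(BU)$. ∎

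## 5. By-products

**The two earlier theorems.** The case $m=1$ of (a) says that $\mathcal Lie$ is Koszul.

For stable Koszulness, note that the graphs without sinks span the wheeled completion of $\Pi\,\mathcal Lie_\infty$. For $n\ge2$, the graphs with a sink span a subspace of $K$ preserved by $d$ and $h$. So (4) also holds on the quotient of $K$ by this subspace, and that quotient is acyclic. As in the proof of (a), the cohomology of the wheeled completion lies in top degree. The same is true in the component $(0,1)$, which has only one graph. By the proof of Lemma 1, the top cohomology is generated by $\ell_2$ subject to the Jacobi relation alone. This is Merkulov's theorem.

**Bases.** For $n\ge2$, the combs give a basis of $\mathcal{UL}ie(0,n)$. It consists of the $(n-1)!$ traces

$$\operatorname{tr}(\operatorname{ad}x_{i_1}\cdots\operatorname{ad}x_{i_n}),$$

one for each cyclic order of $[n]$. For $m=1$ the combs give the classical basis $[x_{i_2},[x_{i_3},\dots,[x_{i_n},x_1]\dots]]$ of $\mathcal Lie(n)$.

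**Integer coefficients.** The map $h(1-N+N^2-\cdots)$ is a contracting homotopy of $K$ with integer coefficients, and its transpose contracts the dual of $K$. So (a) and these bases hold over any commutative ring, for the wheeled operad with the presentation given in §1.
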